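\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ho}{H^{1,2}_0(U)}
\newcommand{\Lip}{\mathrm{Lip}_0(U)}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Elliptic equations with drifts below $L^2$]{The sharp range of uniqueness and contraction for linear elliptic equations with drifts of negative divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove existence, uniqueness, $L^r$-contraction and strong stability of entropy solutions to linear elliptic equations with an integrable drift $B$ of negative divergence, and show that every weak solution is the entropy solution. On Lipschitz domains the only size condition is $\int_0^1 m_B(t)^{-2}dt=\infty$, where $m_B(t)=\sup_{|E|\le t}\int_E|B|\,dx$. It covers weak $L^2$ and more. For $d\ge3$ the condition is exactly optimal: every modulus violating it admits a divergence-free drift without uniqueness, even of approximation solutions. For $m_B(t)=O(t^{1/2}|\log t|^{\gamma})$ the critical exponent is $\gamma=1/2$ if $d\ge3$ and $\gamma=3/2$ if $d=2$.
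\end{abstract}
\maketitle

\section{Introduction}
\noindent Let $U\subset\R^d$, $d\ge2$, be bounded and open. We are concerned with the Dirichlet problem
\begin{equation}\label{eq}
\left\{
\begin{alignedat}{2}
-\dv(A\nabla u)+\ip{B}{\nabla u}+(c+\alpha)u&=f-\dv F&&\quad\text{in }U,\\
u&=0&&\quad\text{on }\partial U.
\end{alignedat}\right.
\end{equation}
We always take $f\in L^{2_*}(U)$ and $F\in L^2(U,\R^d)$, where $2_*=\frac{2d}{d+2}$ for $d\ge3$, and $2_*$ is a fixed number in $(1,2)$ for $d=2$. The terms without the drift are collected in
\[
\E(u,\varphi):=\int_U\ip{A\nabla u-F}{\nabla\varphi}+\big((c+\alpha)u-f\big)\varphi\,dx .
\]
As in \cite{L24}, $u\in\Ho$ is a \emph{weak solution} to \eqref{eq} if $\ip B{\nabla u}+cu\in L^1_{loc}(U)$ and
\begin{equation}\label{weak}
\E(u,\varphi)+\int_U\varphi\ip B{\nabla u}\,dx=0\quad\text{for all }\varphi\in C_0^\infty(U).
\end{equation}
When $\dv B=0$, we also use the notion of \cite{Z04}: $u\in\Ho$ is a \emph{distributional solution} if $uB$ and $cu$ are locally integrable and
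\begin{equation}\label{distr}
\E(u,\varphi)=\int_U u\ip B{\nabla\varphi}\,dx\quad\text{for all }\varphi\in C_0^\infty(U).
\end{equation}

The classical theory \cite{S65} requires $B\in L^d$ when $d\ge3$. Under a sign condition on $\dv B$, square integrability is enough for well-posedness; see \cite{Z04,K07} for $\dv B=0$ and \cite{KT20} for $\dv B\le0$. Lee \cite[Theorem 1.1]{L24} proved existence, uniqueness, boundedness and $L^r$-contraction for $B\in L^2$ with $\dv B\le0$ and $0\le c\in L^{2_*}$, and later treated $c\in L^1$ in \cite{L25,L26}. Related results with other solution classes are in \cite{BC15,Kw21}.

Less is known below $L^2$. For divergence-free $B$, Zhikov \cite{Z04} proved that the \emph{approximation solution}, that is, the limit of solutions with bounded divergence-free drifts tending to $B$, is unique if $\eps\|B\|_{L^{2-\eps}}\to0$ as $\eps\to0$. Surnachev \cite{Su17} proved uniqueness of distributional solutions for $d=2$ if $\eps^{1/2}\|B\|_{L^{2-\eps}}$ stays bounded. Distributional solutions are known not to be unique for some $B\in L^p$ when $d=3$ and $p<3/2$ \cite{Z04}, and on the torus when $d\ge4$ and $p<\frac{2(d-1)}{d+1}$ \cite{CO21}. For the parabolic equation with time-dependent drifts, counterexamples below the exponent $2$ were found recently; see \cite{CL26,GG26} and the work of Moerschell and Sorella discussed in \cite{CL26}.

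Our aim is to find how large the drift in \eqref{eq} can be. We measure it by
\[
m_B(t):=\sup\Big\{\int_E|B|\,dx:\ E\subset U,\ |E|\le t\Big\},
\]
and we write $\omega_\gamma(t):=t^{1/2}|\log t|^\gamma$. Moduli are always compared as $t\to0+$. We call $\omega$ a \emph{regular majorant} of $m_B$ if, near $0$, $m_B\le\omega$ and $t^{-\theta}\omega(t)$ is nondecreasing for some $\theta>\frac12-\frac1d$. We use two assumptions.

\medskip\noindent
{\bf (A)} {\it $A=(a_{ij})$ is a measurable, possibly non-symmetric matrix with $\ip{A\xi}\xi\ge\lambda|\xi|^2$ and $|a_{ij}|\le\Lambda$ in $U$, where $\lambda,\Lambda>0$. The drift $B\in L^1(U,\R^d)$ satisfies
\begin{equation}\label{div}
\int_U\ip B{\nabla\varphi}\,dx\ge0\quad\text{for all }\varphi\in C_0^\infty(U),\ \varphi\ge0 .
\end{equation}
Moreover, $\alpha\in[0,\infty)$ and $0\le c\in L^1(U)$.}

\medskip\noindent
{\bf (B)} {\it The drift satisfies
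\begin{equation}\label{osg}
\int_0^1\frac{dt}{m_B(t)^2}=\infty .
\end{equation}
In addition, either $B$ is square integrable outside a compact subset of $U$, or $U$ has the Hardy property: $v/\dist(\cdot,\partial U)\in L^2(U)$ for all $v\in\Ho$.}

\medskip\noindent
Lipschitz domains have the Hardy property. Condition \eqref{osg} holds if $B$ is in weak $L^2$, if $m_B=O(\omega_{1/2})$, and under Zhikov's condition (Remark \ref{rem}). Assumption {\bf (B)} holds on every $U$ if $B\in L^2(U,\R^d)$.

Below $L^2$ the product $\ip B{\nabla u}$ has no a priori integrability, so we use a formulation modelled on \cite{B95}. Let $\Lip$ be the space of Lipschitz functions with compact support in $U$. Let $\mathcal T$ be the set of bounded nondecreasing Lipschitz functions $\beta$ on $\R$ with $\beta(0)=0$. We call $u\in\Ho$ an \emph{entropy solution} to \eqref{eq} if $cu\in L^1(U)$ and
\begin{equation}\label{ent}
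\E\big(u,\beta(u-\varphi)\big)+\int_U\beta(u-\varphi)\ip B{\nabla\varphi}\,dx\le0
\end{equation}
for all $\varphi\in\Lip$ and $\beta\in\mathcal T$.

\begin{theorem}\label{main}
Under {\bf (A)} and {\bf (B)} we have the following.
\begin{itemize}
\item[(i)] {\bf (Well-posedness).} Problem \eqref{eq} has exactly one entropy solution $u$. It depends linearly on $(f,F)$, and for every $q\in(d/2,\infty)$
\begin{align}
\|u\|_{\Ho}&\le C_1\big(\|f\|_{L^{2_*}(U)}+\|F\|_{L^2(U)}\big),\label{energy}\\
\|u\|_{L^\infty(U)}&\le C_2\big(\|f\|_{L^q(U)}+\|F\|_{L^{2q}(U)}\big),\label{bound}
\end{align}
where $C_1=C_1(\lambda,d,2_*,|U|)$ and $C_2=C_2(\lambda,d,q,|U|)$.
\item[(ii)] {\bf (Contraction).} For $\alpha>0$, $r\in[1,\infty]$ and $q\in(d/2,\infty)$,
\begin{equation}\label{contr}
\|u\|_{L^r(U)}\le\alpha^{-1}\|f\|_{L^r(U)}+C_2|U|^{1/r}\|F\|_{L^{2q}(U)}.
\end{equation}
\item[(iii)] {\bf (Weak solutions).} Every weak solution equals $u$. Conversely, $u$ is a weak solution whenever $\ip B{\nabla u}\in L^1_{loc}(U)$.
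\item[(iv)] {\bf (Distributional solutions).} Let $\dv B=0$. Then $u$ is a distributional solution whenever $uB$ is locally integrable, and every locally bounded distributional solution equals $u$. If $m_B$ has a regular majorant $\omega$ with $\int_0\omega^{-2}dt=\infty$, then every distributional solution equals $u$.
\end{itemize}
\end{theorem}

\noindent For $B\in L^2$ this contains \cite[Theorem 1.1]{L24}. The method also strengthens the convergence assertion of \cite[Corollary 1.2]{L24}, where $L^2$-convergence of the drifts gives $L^1$-convergence of the solutions.

\begin{corollary}[\bf Strong stability]\label{stab}
Assume {\bf (A)} and {\bf (B)}. Let $A_n,B_n,c_n$ satisfy {\bf (A)} with the same $\lambda,\Lambda,\alpha$, and suppose that
\begin{equation}\label{conv}
\begin{gathered}
A_n\to A\text{ a.e.},\qquad B_n\to B\text{ and }c_n\to c\text{ in }L^1(U),\\
f_n\to f\text{ in }L^{2_*}(U),\qquad F_n\to F\text{ in }L^2(U).
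\end{gathered}
\end{equation}
Then any entropy solutions $u_n$ of the corresponding problems converge to $u$ strongly in $\Ho$.
\end{corollary}

\noindent Our second result is the converse of Theorem \ref{main}. We say that a divergence-free drift $B$ has property {\bf (N)} if the following holds.

\medskip\noindent
{\bf (N)} {\it Let $A=id$, $c=0$, $F=0$. For every $\alpha\ge0$ there are $f\in C_0^\infty(U)$ and two different bounded functions that are both entropy and distributional solutions to \eqref{eq}. Each is a weak limit in $\Ho$ of solutions with bounded divergence-free drifts that converge to $B$ in $L^p$ for all $p<2$.}

\begin{theorem}[\bf Optimality]\label{sharp}
Let $d\ge3$, and let $\omega$ be positive and nondecreasing on some interval $(0,s_0)$, with $\int_0^{s_0}\omega^{-2}dt<\infty$.
\begin{itemize}
\item[(i)] There are a box $U$ and a divergence-free $B\in C^\infty(U,\R^d)$ with $m_B=O(\omega)$ such that, for every $\alpha\ge0$, the equation $-\Delta u+\ip B{\nabla u}+\alpha u=0$ has a positive solution $u\in\Ho\cap L^\infty(U)\cap C^\infty(U)$. Thus uniqueness and \eqref{energy}--\eqref{contr} all fail for weak solutions.
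\item[(ii)] There are a cube $U$ and a divergence-free $B$, bounded near $\partial U$, with $m_B=O(\omega)$ and property {\bf (N)}.
\end{itemize}
\end{theorem}

\noindent The threshold is different in the plane.

\begin{theorem}[\bf The planar case]\label{plane}
Let $d=2$.
\begin{itemize}
\item[(i)] Assume {\bf (A)}, the Hardy property and $m_B=O(\omega_{3/2})$. Then the conclusions of Theorem \ref{main}(i), (ii) hold. If $\dv B=0$ and $c\in L^{2_*}(U)$, then $u$ is also the unique distributional solution.
\item[(ii)] For every $\gamma>3/2$ there are a rectangle $U$ and a divergence-free $B$, bounded near $\partial U$, with $m_B=O(\omega_\gamma)$ and property {\bf (N)}.
\end{itemize}
\end{theorem}

\noindent The bound $m_B=O(\omega_\gamma)$ implies $B\in L^p$ for all $p<2$. Hence $2$ is the critical Lebesgue exponent for Zhikov's uniqueness problem in every dimension $d\ge2$. For $d\ge3$ the admissible moduli are characterized completely. For $d=2$ we find the critical power of the logarithm, for entropy and distributional solutions, but we do not characterize all admissible moduli.

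The uniqueness proofs use the Lipschitz truncation of \cite{AF84}, which was applied to this equation in \cite{Su17}, together with the midpoint test function familiar from variational inequalities. The idea of detecting non-uniqueness through a violated energy inequality is Zhikov's \cite{Z04}. The use of Cantor sets as singular sets, including the extended Cantor function below, follows the examples of the Lavrentiev gap in \cite{BDS20}.

Section \ref{s2} contains the approximation lemmas. Entropy solutions are constructed in Section \ref{s3} and compared with the other notions in Section \ref{s4}. Section \ref{s5} constructs the singular drifts, and Section \ref{s6} proves the main results.

\section{Framework}\label{s2}
\noindent We write $\|\cdot\|_p$ for the $L^p$-norm, $D_r(x)$ for an open ball, and $\delta(x):=\dist(x,\R^d\setminus U)$. The drift and the elements of $\Ho$ are extended by zero. Put $T_k(s):=\max(-k,\min(s,k))$ and $G_k(s):=s-T_k(s)$. The letter $\eta$ denotes a standard mollifier supported in the unit ball, and $M$ is the uncentered maximal operator. We often use that the gradients of two Sobolev functions agree a.e.\ where the functions agree. By mollification, \eqref{div} and \eqref{distr} extend to test functions in $\Lip$, and \eqref{weak} extends to bounded, compactly supported elements of $\Ho$. The decreasing rearrangement of $|B|$ is at most $m_B(t)/t$. So a bound $m_B=O(\omega_\gamma)$ controls $\|B\|_p$ for all $p<2$.

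\begin{lemma}\label{osglem}
Let $\omega$ be nondecreasing on $[0,s_0)$, with $\omega(0)=0$, $\omega>0$ on $(0,s_0)$ and $\int_0^{s_0}\omega^{-2}ds=\infty$. Let $\kappa\ge0$ be nonincreasing with $\int_1^\infty t\kappa(t)\,dt<\infty$. Then $\liminf_{t\to\infty}t\,\omega(\kappa(t))=0$.
\end{lemma}
\begin{proof}
Otherwise there are $\eps,t_0>0$ such that $\kappa(t)<s_0$ and $\omega(\kappa(t))\ge\eps/t$ for $t\ge t_0$. Then $\kappa(t)>s$ whenever $t_0\le t<\eps/\omega(s)$. By Fubini's theorem,
\[
\int_{t_0}^\infty2t\kappa(t)\,dt\ge\int_0^{s_0}\big(\eps^2\omega(s)^{-2}-t_0^2\big)\,ds=\infty,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{trunc}
Let $w\in\Ho$ with $w/\delta\in L^2(U)$, let $p\in[1,2)$, and put $\sigma:=p/d$. Define
\begin{gather*}
g:=\big(M[1_U(|\nabla w|+|w|/\delta)^p]\big)^{1/p},\qquad E_t:=\{g>t\},\\
\rho_t:=\dist(\cdot,\R^d\setminus E_t),\qquad\kappa(t):=t^{-p}\int_{E_t}g^p\,dx .
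\end{gather*}
\begin{itemize}
\item[(i)] We have $|E_t|\le\kappa(t)$, $\int_0^\infty t\kappa(t)\,dt<\infty$, and $t^2\kappa(t)\to0$ as $t\to\infty$.
\item[(ii)] There are $Ct$-Lipschitz functions $w_t$ on $\R^d$, vanishing outside $U$, such that $w_t=w$ a.e.\ outside $E_t$, $w_t\to w$ in $\Ho$ as $t\to\infty$, and
\begin{equation}\label{hed}
|w-w_t|\le C\rho_t\,t^\sigma g^{1-\sigma}\quad\text{a.e.}
\end{equation}
\item[(iii)] If $\omega$ is a regular majorant of $m_B$ and $p$ is close enough to $2$, then for large $t$
\begin{equation}\label{maj}
\int_{E_t}|B|\,t^\sigma g^{1-\sigma}\,dx\le Ct\,\omega(\kappa(t)).
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
(i) The maximal theorem gives $g\in L^2(\R^d)$. Now use $\int_0^\infty t\kappa\,dt=\|g\|_2^2/(2-p)$ and $t^2\kappa(t)\le\int_{E_t}g^2dx$.

(ii) Let $w_{x,r}$ and $a(x,r)$ be the means of $w$ and $|\nabla w|$ over $D_r(x)$. Then $|\partial_rw_{x,r}|\le a(x,r)\le g(x)$. Where $g(x)<\infty$ we can therefore take $w(x)=\lim_{r\to0}w_{x,r}$, and
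\begin{equation}\label{tele}
|w(x)-w_{x,r}|\le\int_0^ra(x,s)\,ds .
\end{equation}
For $y\notin E_t$, any $x\neq y$ and $r=|x-y|$, \eqref{tele} at $y$ and Poincar\'e's inequality on $D_{2r}(y)$ give $|w(y)-w_{x,r}|\le Ctr$. Hence $w$ is $Ct$-Lipschitz on the closed set $\R^d\setminus E_t$. On this set also $|w|\le t\delta$, because $|w_{y,r}|\le(\delta(y)+r)t$. Thus the function equal to $w$ outside $E_t$ and to $0$ outside $U$ is well defined and $Ct$-Lipschitz. Let $w_t$ be an extension with the same constant. Then
\[
\|\nabla(w-w_t)\|_2\le\|1_{E_t}\nabla w\|_2+Ct|E_t|^{1/2}\to0 .
\]

For \eqref{hed} we use Hedberg's splitting. Let $x\in E_t$ with $g(x)<\infty$, put $\rho=\rho_t(x)$, and take $y\notin E_t$ with $|x-y|=\rho$. For $s\le\rho$ we have $D_s(x)\subset D_{2\rho}(y)$, so
\[
a(x,s)\le\min\{g(x),\,Ct(\rho/s)^{1/\sigma}\}.
\]
Splitting \eqref{tele} at $s=\rho(t/g(x))^\sigma$ and using $\sigma<1$, we get $|w(x)-w_{x,\rho}|\le C\rho t^\sigma g(x)^{1-\sigma}$. Finally $|w_{x,\rho}-w(y)|+|w(y)-w_t(x)|\le Ct\rho$, and $t<g(x)$.

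(iii) Choose $p<2$ with $p\theta>1-\sigma$, which is possible as $\theta+1/d>1/2$. Since $|E_{2^it}|\le2^{-ip}\kappa(t)$, the integral is at most
\[
\sum_{i\ge0}2^{(i+1)(1-\sigma)}t\,\omega\big(2^{-ip}\kappa(t)\big)\le2t\,\omega(\kappa(t))\sum_{i\ge0}2^{i(1-\sigma-p\theta)}.\qedhere
\]
\end{proof}

\begin{proposition}\label{lusin}
Assume {\bf (A)} and {\bf (B)}, and let $v\in\Ho$. There are $v_j\in\Lip$ with $v_j\to v$ in $\Ho$ such that the sets $Z_j:=\{v_j\ne v\}$ satisfy
\begin{equation}\label{lus}
|Z_j|+\int_{Z_j}|B|\big(|v_j|+|\nabla v_j|\big)\,dx\to0 .
\end{equation}
If $v\ge0$ and $\ip B{\nabla v}\in L^1(U)$, then $\int_U\ip B{\nabla v}\,dx\ge0$.
\end{proposition}
\begin{proof}
Suppose first that $v/\delta\in L^2(U)$. The truncations of Lemma \ref{trunc} satisfy
\[
\int_{E_t}|B|(|v_t|+|\nabla v_t|)\,dx\le Ct\,m_B(\kappa(t)),
\]
and the right side tends to $0$ along a sequence $t_j\to\infty$ by Lemma \ref{osglem}. To obtain compact support, compose $v_{t_j}$ with the continuous function that is $0$ for $|s|\le\eps$, equals $s$ for $|s|\ge2\eps$, and is affine in between. This at most doubles the Lipschitz constant and changes $v_{t_j}$ only on $\{0<|v_{t_j}|<2\eps\}$. So it suffices to take $\eps=\eps_j$ small.

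In the remaining case $B\in L^2(U\setminus K)$ for a compact $K\subset U$. Take $\zeta,\phi_n\in C_0^\infty(U)$ with $\zeta=1$ on $K$ and $\phi_n\to v$ in $\Ho$ and a.e. Put
\[
\tilde v_n:=\zeta v+(1-\zeta)\max\big(-2|\phi_n|,\min(v,2|\phi_n|)\big).
\]
Then $\tilde v_n\to v$ in $\Ho$. The set $\{\tilde v_n\ne v\}$ lies in $\{|v|>2|\phi_n|\}\setminus K$, whose measure tends to $0$. By the Cauchy--Schwarz inequality, $(\tilde v_n)$ satisfies \eqref{lus}. Each $\tilde v_n$ has compact support, so the first case applies to it, and we take a diagonal sequence.

For the last assertion, \eqref{div} and \eqref{lus} give $0\le\int_U\ip B{\nabla v_j^+}\,dx\to\int_U\ip B{\nabla v}\,dx$.
\end{proof}

\begin{remark}\label{rem}
(i) Condition \eqref{osg} holds if $\liminf_{\eps\to0}\eps\|B\|_{2-\eps}<\infty$. Indeed, $(m_B(t)/t)^\eps\le C$ on $J=(e^{-2/\eps},e^{-1/\eps})$. The Cauchy--Schwarz inequality and Hardy's inequality for the rearrangement of $|B|$ give
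\[
\eps^{-2}=\Big(\int_J\frac{dt}t\Big)^2\le C\|B\|_{2-\eps}^{2-\eps}\int_J\frac{dt}{m_B(t)^2},
\]
so the last integral does not tend to $0$ with $\eps$.

(ii) The second part of {\bf (B)} cannot be omitted. On $U=\{0<|x|<1\}\subset\R^2$ the drift $B=x/|x|^2$ is divergence-free and in weak $L^2$, while $u=1-|x|\in\Ho$ solves $-\Delta u+\ip B{\nabla u}=0$.
\end{remark}

\section{Constructing entropy solutions}\label{s3}

\begin{proposition}\label{est}
Assume {\bf (A)}. Every entropy solution $u$ satisfies $cu^2\in L^1(U)$, \eqref{energy} and \eqref{bound}. If $F=0$ and $\alpha>0$, then $\alpha\|u\|_r\le\|f\|_r$ for all $r\in[1,\infty]$.
\end{proposition}
\begin{proof}
Let $k\ge0$ and $V_k:=\{|u|>k\}$. Take $\varphi=0$ and $\beta=T_n\circ G_k$ in \eqref{ent}, and let $n\to\infty$. With Sobolev's inequality we obtain
\begin{equation}\label{tail}
\lambda\|\nabla G_k(u)\|_2^2+\int_Ucu\,G_k(u)\,dx\le C\big(\|1_{V_k}f\|_{2_*}+\|1_{V_k}F\|_2\big)\|\nabla G_k(u)\|_2 .
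\end{equation}
The case $k=0$ gives \eqref{energy} and $cu^2\in L^1(U)$. Let $2^*$ be conjugate to $2_*$. For $h>k$, \eqref{tail} gives
\[
(h-k)|V_h|^{1/2^*}\le C\Big(\|f\|_q|V_k|^{\frac1{2_*}-\frac1q}+\|F\|_{2q}|V_k|^{\frac12-\frac1{2q}}\Big).
\]
Both exponents on the right exceed $1/2^*$. (For $d=2$ we use here a value of $2_*$ close to $1$, depending on $q$.) Stampacchia's iteration \cite[Lemme 4.1]{S65} yields \eqref{bound}.

Now let $F=0$. Taking $\beta=\eps^{-1}T_\eps\circ G_k$ and letting $\eps\to0$, we get $\int_{V_k}(\alpha|u|-|f|)\,dx\le0$. Hence
\[
\int_U(\alpha|u|-s)^+dx\le\int_U(|f|-s)^+dx\quad\text{for all }s\ge0 .
\]
Take $s=0$ for $r=1$, take $s=\|f\|_\infty$ for $r=\infty$, and otherwise integrate against $s^{r-2}ds$.
\end{proof}

\begin{lemma}\label{closed}
Assume {\bf (A)} and \eqref{conv}. Let $U_n$ be an increasing sequence of open sets with union $U$. Suppose that $A_n,B_n,c_n$ satisfy {\bf (A)} on $U_n$ with the same $\lambda,\Lambda,\alpha$, and let $u_n$ be corresponding entropy solutions on $U_n$. Then $(u_n)$ is bounded in $\Ho$. If a subsequence converges weakly to $u$, then $u$ is an entropy solution to \eqref{eq}. Along this subsequence, for $\varphi\in\Lip$, $k>0$ and $\zeta=T_k(u-\varphi)$,
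\begin{equation}\label{limsup}
\limsup_{n\to\infty}\lambda\|\nabla T_k(u_n-\varphi)\|_2^2\le-\E(\varphi,\zeta)-\int_U\zeta\ip B{\nabla\varphi}\,dx .
\end{equation}
\end{lemma}
\begin{proof}
Boundedness follows from \eqref{tail}. Put $w_n=u_n-\varphi$ and $w=u-\varphi$, and let $\E_n$ be the form with the $n$-th coefficients and data. For large $n$, \eqref{ent} reads
\begin{multline*}
\int_U\ip{A_n\nabla w_n}{\nabla\beta(w_n)}+(c_n+\alpha)w_n\beta(w_n)\,dx\\
\le-\E_n(\varphi,\beta(w_n))-\int_U\beta(w_n)\ip{B_n}{\nabla\varphi}\,dx .
\end{multline*}
We have $\beta(w_n)\to\beta(w)$ weakly in $\Ho$ and boundedly in measure, so the right side converges to the corresponding expression for $w$. The first integrand on the left equals $|S_n\nabla\tilde\beta(w_n)|^2$, where $\tilde\beta(s)=\int_0^s\sqrt{\beta'}$ and $S_n$ is the square root of the symmetric part of $A_n$. Weak lower semicontinuity of the $L^2$-norm and Fatou's lemma give \eqref{ent} for $u$. The choice $\varphi=0$, $\beta=T_1$ shows that $cu\in L^1(U)$, and $\beta=T_k$ gives \eqref{limsup}.
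\end{proof}

\begin{theorem}\label{exist}
Under {\bf (A)}, problem \eqref{eq} has an entropy solution. If it is unique for all $(f,F)$, then it is linear in $(f,F)$ and satisfies \eqref{contr}.
\end{theorem}
\begin{proof}
Let $U_n=\{\delta>1/n\}$, let $B_n$ be the mollification of $B$ at scale $1/n$, and let $c_n=\min(c,n)$. Then $B_n$ is bounded and $\dv B_n\le0$ in $U_n$. The Lax--Milgram theorem gives a weak solution $u_n\in H_0^{1,2}(U_n)$, linear in $(f,F)$. It is an entropy solution on $U_n$: test with $\beta(u_n-\varphi)$ and use $\int\ip{B_n}{\nabla\Theta(u_n-\varphi)}\,dx\ge0$, where $\Theta(s)=\int_0^s\beta\ge0$. Lemma \ref{closed} gives existence.

Under uniqueness the whole sequence converges weakly, so its limit is linear in the data. Writing $(f,F)=(f,0)+(0,F)$, we obtain \eqref{contr} from Proposition \ref{est}.
\end{proof}

\section{Identification of weak solutions}\label{s4}

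\begin{theorem}\label{toent}
Assume {\bf (A)} and {\bf (B)}. Then $u$ is an entropy solution in each of the following cases:
\begin{itemize}
\item[(a)] $u$ is a weak solution;
\item[(b)] $\dv B=0$ and $u$ is a locally bounded distributional solution;
\item[(c)] $\dv B=0$, $u$ is a distributional solution, and $m_B$ has a regular majorant $\omega$ with $\int_0\omega^{-2}dt=\infty$.
\end{itemize}
\end{theorem}
\begin{proof}
Fix $\varphi\in\Lip$ and put $w=u-\varphi$. Let $\beta$ first be a Lipschitz function with compact support in $\R\setminus\{0\}$ and $s\beta(s)\ge0$. Then $\Theta(s):=\int_0^s\beta$ is bounded, nonnegative and zero near $0$. Also $cu\beta(w)\in L^1(U)$, because $u$ is bounded where $\beta(w)\neq0$. We claim that for $0\le\psi\in\Lip$,
\begin{equation}\label{loc}
\E(u,\psi\beta(w))+\int_U\psi\beta(w)\ip B{\nabla\varphi}\,dx\le\int_U\Theta(w)\ip B{\nabla\psi}\,dx .
\end{equation}

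\emph{Step 1: the claim in case (a).} Testing \eqref{weak} with $\psi\beta(w)$ shows that the left side of \eqref{loc} equals $-\int_U\psi\ip B{\nabla\Theta(w)}\,dx$, with an integrable integrand. Now apply the last assertion of Proposition \ref{lusin} to $\psi\Theta(w)$.

\emph{Step 2: the claim in cases (b) and (c).} We use a commutator argument in the manner of DiPerna and Lions, with a variable radius. Since $\dv B=0$, \eqref{distr} gives
\begin{equation}\label{dw}
\E(u,\zeta)+\int_U\zeta\ip B{\nabla\varphi}\,dx=\int_Uw\ip B{\nabla\zeta}\,dx,\qquad\zeta\in\Lip .
\end{equation}
Apply Lemma \ref{trunc} to the product of $w$ and a cutoff in $C_0^\infty(U)$ equal to $1$ near $\supp\psi$, and call the truncations $w_t$. For Lipschitz $h$ put
\[
S_th(x):=\int h(x+\rho_t(x)z)\eta(z)\,dz .
\]
Then $S_th=h$ outside $E_t$, and $S_t$ at most doubles Lipschitz constants. At each $x\in E_t$ where $\rho_t$ is differentiable, differentiation of the kernel gives
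\begin{equation}\label{kernel}
|\nabla S_th(x)|\le C\rho_t(x)^{-1}\sup_{D_{\rho_t(x)}(x)}|h-b|\quad\text{for all $h$ and all }b\in\R .
\end{equation}
The functions $\zeta_t:=\psi S_t\beta(w_t)$, $t\ge1$, are uniformly bounded, $Ct$-Lipschitz, and equal to $\psi\beta(w)$ outside $E_t$. As $t^2|E_t|\to0$, the left side of \eqref{dw} with $\zeta=\zeta_t$ tends to the left side of \eqref{loc}.

Let $\Gamma(s):=s\beta(s)-\Theta(s)$, so that $\Gamma'(s)=s\beta'(s)$. Subtracting the vanishing integral $\int\ip B{\nabla(\psi S_t\Gamma(w_t))}\,dx$, we write the right side of \eqref{dw} as
\[
\int_U\big(wS_t\beta(w_t)-S_t\Gamma(w_t)\big)\ip B{\nabla\psi}\,dx+\int_U\psi\ip B{J_t}\,dx,
\]
where $J_t:=w\nabla S_t\beta(w_t)-\nabla S_t\Gamma(w_t)$. The first integral tends to the right side of \eqref{loc} by dominated convergence. On $\supp\psi\setminus E_t$ we have $J_t=0$ a.e.

In case (b), $|J_t|\le Ct$ on $\supp\psi$, so the second integral is $O(t\,m_B(\kappa(t)))$. In case (c), note that
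\[
|a\beta(s)-\Gamma(s)-\Theta(a)|=|(a-s)\beta(s)+\Theta(s)-\Theta(a)|\le2\|\beta\|_\infty|s-a| .
\]
Use \eqref{kernel} with $a=w(x)$, $h=a\beta(w_t)-\Gamma(w_t)$ and $b=\Theta(a)$. Together with \eqref{hed} this gives $|J_t|\le Ct^\sigma g^{1-\sigma}$ a.e.\ on $E_t\cap\supp\psi$. By \eqref{maj} the second integral is $O(t\,\omega(\kappa(t)))$. In both cases it tends to $0$ along a sequence, by Lemma \ref{osglem}. This proves \eqref{loc}.

\emph{Step 3: removal of $\psi$.} Let $\chi:\R\to[0,1]$ be Lipschitz, zero near $0$, and equal to $1$ near $\supp\Theta$. Let $w_j,Z_j$ be given by Proposition \ref{lusin} for $w$, and take $\psi=\chi(w_j)$ in \eqref{loc}. Outside $Z_j$ we have $\psi\beta(w)=\beta(w)$ and $\Theta(w)\nabla\psi=0$. Hence the right side of \eqref{loc} tends to $0$ by \eqref{lus}, and $\psi\beta(w)\to\beta(w)$ in $\Ho$. So \eqref{ent} holds for the present $\beta$.

Finally let $\beta\in\mathcal T$. Let $\chi_n$ be $1$ for $2/n\le|s|\le n$, $0$ for $|s|\le1/n$ and for $|s|\ge n+1$, and affine in between. The functions $\beta_n=\chi_n\beta$ are of the type just treated and are uniformly Lipschitz. Moreover, $\beta_n(w)\to\beta(w)$ in $\Ho$ and boundedly a.e. Fatou's lemma for $cw\beta_n(w)\ge0$ gives $cw\beta(w)\in L^1(U)$ and \eqref{ent}. The choice $\beta=T_1$ shows that $cu\in L^1(U)$.
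\end{proof}

\begin{theorem}\label{froment}
Assume {\bf (A)} and {\bf (B)}, and let $u$ be an entropy solution. If $\ip B{\nabla u}\in L^1_{loc}(U)$, then $u$ is a weak solution. If $\dv B=0$ and $uB$ is locally integrable, then $u$ is a distributional solution.
\end{theorem}
\begin{proof}
Let $u_j,Z_j$ be given by Proposition \ref{lusin} for $u$. Let $\phi\in C_0^\infty(U)$ and $k>\|\phi\|_\infty$. Take $\varphi=u_j-\phi$ and $\beta=T_k$ in \eqref{ent}. The function $T_k(u-u_j+\phi)$ equals $\phi$ outside $Z_j$ and tends to $\phi$ in $\Ho$. By \eqref{lus},
\[
\E(u,\phi)+\limsup_{j\to\infty}\int_U\phi\ip B{\nabla u_j}\,dx\le\int_U\phi\ip B{\nabla\phi}\,dx .
\]
Replace $\phi$ by $\pm s\phi$, divide by $s>0$, and let $s\to0$. This gives
\[
\lim_{j\to\infty}\int_U\phi\ip B{\nabla u_j}\,dx=-\E(u,\phi).
\]
In the first case the limit is $\int\phi\ip B{\nabla u}\,dx$ by \eqref{lus}. In the second case the integrals equal $-\int u_j\ip B{\nabla\phi}\,dx$ and tend to $-\int u\ip B{\nabla\phi}\,dx$, again by \eqref{lus}.
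\end{proof}

\section{Constructing drifts without uniqueness}\label{s5}
\noindent We write $H^{-1}$ for the dual of $\Ho$, and $(v,w)_\alpha:=\int_U\ip{\nabla v}{\nabla w}+\alpha vw\,dx$. Fix a smooth $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. Both constructions approximate one drift in two ways, by reconnecting its streamlines differently near a Cantor set. The next lemma shows that the solutions retain the difference.

\begin{lemma}\label{two}
For $i=0,1$, let $B_n^i$ be bounded divergence-free drifts converging to $B$ in $L^p(U,\R^d)$ for all $p<2$. Suppose that $v_n^i\to v^i$ in $\Ho$, that $\ip{B_n^i}{\nabla v_n^i}\to\D^i$ in $H^{-1}$, and that
\begin{equation}\label{pair}
\D^0(v^1)+\D^1(v^0)\ne0 .
\end{equation}
Then $B$ has property {\bf (N)}.
\end{lemma}
\begin{proof}
Let $R_n^i:H^{-1}\to\Ho$ be the inverse of $-\Delta+\alpha+\ip{B_n^i}{\nabla\,\cdot\,}$. Since $(R_n^i\ell,R_n^i\ell)_\alpha=\ell(R_n^i\ell)$, these operators are uniformly bounded. Along a subsequence, $R_n^i\ell\rightharpoonup R^i\ell$ for all $\ell\in H^{-1}$, where $R^i$ is bounded and linear and
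\begin{equation}\label{enin}
(R^i\ell,R^i\ell)_\alpha\le\ell(R^i\ell).
\end{equation}
Put $\ell^i:=(v^i,\cdot)_\alpha+\D^i$. The hypotheses give $R_n^i\ell^i-v_n^i\to0$, so $R^i\ell^i=v^i$. They also give $\D^i(v^i)=\lim_n\int v_n^i\ip{B_n^i}{\nabla v_n^i}\,dx=0$.

If $R^0=R^1$, then \eqref{enin} with $\ell=\ell^0\pm\ell^1$ reads
\[
0\le(\D^0\pm\D^1)(v^0\pm v^1)=\pm\big(\D^0(v^1)+\D^1(v^0)\big),
\]
contrary to \eqref{pair}. By density, $R^0f\ne R^1f$ for some $f\in C_0^\infty(U)$. Both functions are entropy solutions by Lemma \ref{closed}. By \eqref{bound} the $R_n^if$ are uniformly bounded, so their limits are bounded and satisfy \eqref{distr}.
\end{proof}

\begin{proposition}\label{tree}
Let $d\ge3$ and let $\omega$ be as in Theorem \ref{sharp}.
\begin{itemize}
\item[(i)] There are a box $U$, a divergence-free $B\in C^\infty(U,\R^d)$ with $m_B=O(\omega)$, and $v\in\Ho$ with $0\le v\le1$, such that $\ip B{\nabla v}\in L^\infty(U)$ and $\int_Uv\ip B{\nabla v}\,dx<0$.
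\item[(ii)] On a cube there is a drift $B$, bounded near the boundary, with $m_B=O(\omega)$, that satisfies the hypotheses of Lemma \ref{two}.
\end{itemize}
\end{proposition}
\begin{proof}
We first take $d=3$ and write $x=(y,z)\in\R^2\times\R$. Decreasing $s_0$ and replacing $\omega$ by $\min(\omega,\omega_1)$, we may assume $\omega\le\omega_1$.

\emph{Step 1: branching numbers.} For $k\ge0$ let $t_k:=|\{t\in(0,s_0):\omega(t)<3^{-k}\}|$. Then $\sum_k9^kt_k\le\frac98\int_0^{s_0}\omega^{-2}dt<\infty$. The sequence $\tau_k:=\sum_{j\ge0}(3/4)^{|k-j|}9^jt_j$ is positive and summable, and $3/4\le\tau_{k+1}/\tau_k\le4/3$. Let $N_k$ be the least power of $4$ with $N_k\ge3^k\tau_k/\tau_0$. Then
\begin{equation}\label{Nk}
N_0=1,\qquad \frac{N_k}{N_{k-1}}\in\{1,4\},\qquad\sum_k3^{-k}N_k<\infty,\qquad27^kt_k\le\tau_0N_k .
\end{equation}

\emph{Step 2: two separated trees.} For $k\ge1$ let $P_k=\{0,1\}^2$ if $N_k=4N_{k-1}$, and $P_k=\{(0,0)\}$ otherwise. Let $\mathbb P$ be the uniform product measure on $\prod_kP_k$. For $a=(a_k)$ in this product, and with $e=(\frac1{20},\frac1{10})$, define
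\[
X_a(z):=\sum_{k\ge1}3^{-k}\chi(3^k|z|)a_k,\qquad X_a^\pm(z):=X_a(z)\pm|z|e .
\]
For $3^{-k}\le|z|\le3^{1-k}$ we have $X_a(z)=\sum_{j<k}3^{-j}a_j+3^{-k}\chi(3^k|z|)a_k$. So the curves are uniformly Lipschitz, and $X_a(z)$ takes at most $N_k$ values at such a height. If $a$ and $a'$ first differ at an index $j<k$, then
\begin{equation}\label{sep0}
|X_a(z)-X_{a'}(z)|\ge3^{-j}/2\ge|z|/2 .
\end{equation}
Otherwise $X_a(z)-X_{a'}(z)$ lies on one of the lines spanned by $(1,0)$, $(0,1)$, $(1,\pm1)$, and $2e$ has distance more than $1/20$ from these lines. Since $|2e|<1/4$, in both cases
\begin{equation}\label{sep}
|X_a^+(z)-X_{a'}^-(z)|\ge|z|/20\qquad(|z|\le1).
\end{equation}

\emph{Step 3: flows along the trees.} Given uniformly Lipschitz curves $Y=(Y_a)$ and a Lipschitz radius $r(z)$, positive for $z\ne0$, put $\xi_a=(y-Y_a(z))/r(z)$ and
\begin{align*}
b[Y,r](y,z)&:=\int r(z)^{-2}\eta(\xi_a)\,\big(Y_a'(z)+r'(z)\xi_a,\ 1\big)\,d\mathbb P(a),\\
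\psi[Y,r](y,z)&:=\chi(2|z|)\,\chi\big(\inf\nolimits_a|\xi_a|\big).
\end{align*}
Write $b$ and $\psi$ for short. For $\phi\in C_0^\infty(\R^3)$, a change of variables gives
\[
\int\ip b{\nabla\phi}\,dx=\iint\eta(\xi)\int_\R\frac d{dz}\phi\big(Y_a(z)+r(z)\xi,z\big)\,dz\,d\xi\,d\mathbb P(a)=0 .
\]
Thus $\dv b=0$ in $\R^3$. Moreover, $\int b_3\,dy=1$, $\int|b|\,dy\le C$, and $\psi=\chi(2|z|)$ where $b\ne0$.

Let $b^\pm,\psi^\pm$ correspond to $Y=X^\pm$ and $r=|z|/100$. The fields $b^\pm$ are smooth for $z\ne0$, because locally only finitely many curves occur. By \eqref{sep}, $\psi^\pm=0$ where $b^\mp\ne0$. By \eqref{sep0}, at heights $3^{-k}\le|z|\le3^{1-k}$ the sequences $a$ that contribute at a given point share their first $k-1$ entries. Hence $|b^\pm|\le C9^k/N_k$ there. As $9^k/N_k$ increases, on the cube $(-2,2)^3$ we get
\begin{equation}\label{mb}
m_{b^\pm}(t)\le C\big(3^{-k}+t\,9^k/N_k\big)\quad\text{for all }k .
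\end{equation}
For small $t$ choose $k$ with $3^{-k-1}\le\omega(t)<3^{-k}$. Then $t\le t_k$, and \eqref{Nk} gives $m_{b^\pm}(t)\le C\omega(t)$.

At heights $3^{-k}\le|z|\le3^{1-k}$ we also have $|\nabla\psi^\pm|\le C3^k$, and this part of the support has measure at most $C27^{-k}N_k$. Therefore
\begin{equation}\label{psi}
\int_{\{z\ne0\}}|\nabla\psi^\pm|^2+|\psi^\pm/z|^2\,dx\le C\sum_k3^{-k}N_k<\infty .
\end{equation}

\emph{Step 4: proof of (i).} Take $U=(-2,2)^2\times(0,2)$, $B=b^+$ and $v=\psi^+$. By \eqref{psi}, the functions $(1-\chi(z/\eps))v\in\Lip$ converge to $v$ in $\Ho$. The function $\ip B{\nabla v}=2\chi'(2z)b^+_3$ is bounded, and
\begin{equation}\label{half}
\int_Uv\ip B{\nabla v}\,dx=\int_0^22\chi(2z)\chi'(2z)\,dz=-\tfrac12 .
\end{equation}

\emph{Step 5: proof of (ii).} Take $U=(-2,2)^3$ and $B=b^++b^-$. We join the two upper trees to the two lower ones, either straight or with a half twist. Let $\eps=3^{-n}$, $n\ge1$, and $z_\eps=\max(|z|,\eps)$. Let $O^0(z)$ be the identity. Let $O^1(z)$ be the rotation of $\R^2$ whose angle is $0$ for $z\ge\eps$, $\pi$ for $z\le-\eps$, and affine in between. Put
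\begin{gather*}
Y_a^{i,\pm}(z):=X_a(z_\eps)\pm z_\eps O^i(z)e,\qquad r:=z_\eps/100,\\
B_n^i:=b[Y^{i,+},r]+b[Y^{i,-},r],\qquad v_n^i:=\psi[Y^{i,+},r].
\end{gather*}
These curves are Lipschitz uniformly in $n$. The fields $B_n^i$ are bounded, divergence-free, and equal to $B$ for $|z|>\eps$. Hence $\|B_n^i-B\|_1\le C\eps$. The $N_n$ points $X_a(\eps)$ are at least $\eps$ apart. So in the layer $|z|\le\eps$ the two families of curves stay $\eps/20$ apart, and $|B_n^i|\le C9^n/N_n$. Thus \eqref{mb} holds for $B_n^i$ uniformly in $n$. Since $\omega\le\omega_1$, interpolation gives $B_n^i\to B$ in $L^p$ for all $p<2$.

Let $v^0=\psi^+$, and let $v^1=\psi^+$ for $z>0$ and $v^1=\psi^-$ for $z<0$. The function $v_n^i\in\Lip$ equals $v^i$ for $|z|>\eps$, and its Dirichlet integral over the layer is at most $C3^{-n}N_n\to0$. With \eqref{psi}, this shows that $v_n^i\to v^i$ in $\Ho$. By the separation,
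\[
\D^i:=\ip{B_n^i}{\nabla v_n^i}=\ip{b[Y^{i,+},r]}{\nabla\chi(2|z|)},
\]
which is a bounded function independent of $n$. For $z<0$ we have $\D^0v^1=\D^1v^0=0$. Hence \eqref{half} gives $\D^0(v^1)+\D^1(v^0)=-1$.

For $d>3$, multiply the domains by $(-2,2)^{d-3}$ and let the new components of the drifts be zero. Multiply all drifts and all functions $v,v^i,v_n^i$ by a fixed nonzero $\zeta\in C_0^\infty((-2,2)^{d-3})$ with $0\le\zeta\le1$. All estimates persist, and the two nonzero integrals are multiplied by $\int\zeta^3>0$.
\end{proof}

\noindent A half twist is impossible in the plane. There we use a chain of eddies along a Cantor set, and either separate the eddies or join them.

\begin{proposition}\label{chain}
Let $\gamma>3/2$ and $U=(-1,2)\times(-2,2)$. There is a drift $B$, bounded near $\partial U$, with $m_B=O(\omega_\gamma)$, that satisfies the hypotheses of Lemma \ref{two}.
\end{proposition}
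\begin{proof}
We write points as $(x,y)$, and put $\gamma=3/2+4\mu$ and $L(s):=1+\log(1/s)$.

\emph{Step 1: the Cantor set.} Let $l_k=\exp(-b(2^{k/(1+\mu)}-1))$, with $b$ so large that $l_{k+1}\le l_k/3$. Let $K\subset[0,1]$ be the symmetric Cantor set whose $k$-th generation consists of $2^k$ intervals of length $l_k$. Let $\nu$ be its natural probability measure, and $r(x):=\dist(x,K)\le1$. For $l_{k+1}\le s\le l_k$, the number $L(s)^{1+\mu}$ is comparable to $2^k$. Hence for $0<s\le1$,
\begin{equation}\label{cantor}
|\{r\le s\}|\le CsL(s)^{1+\mu},\qquad\nu([x-s,x+s])\le CL(s)^{-1-\mu}.
\end{equation}
Let $\Phi(x)=\nu((-\infty,x])$ and $\phi(x,y):=\frac12\int_{-1}^1\Phi(x+\tau y)\,d\tau$. The function $\phi$ is continuous. On $\{|y|<r(x)\}$ it equals $\Phi(x)$ and is locally constant. Also $|\nabla\phi|\le|y|^{-1}\nu([x-|y|,x+|y|])$. So $\int|\nabla\phi|^2dx\le C|y|^{-1}L(|y|)^{-1-\mu}$ for $0<|y|\le1$, and $\phi\in H^{1,2}(U)$.

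\emph{Step 2: the drift.} Fix a nonzero $Q\in C_0^\infty((-1,1))$. For $x\notin K$ define
\begin{gather*}
W:=L(r)^{1+2\mu},\qquad\rho:=rL(r)^{-2\mu},\qquad H:=WQ(y/\rho),\qquad B:=(-\partial_yH,\partial_xH),\\
\psi:=W^{-1}Q'(y/\rho),\qquad Y:=(W'/W)\,(QQ')(y/\rho).
\end{gather*}
The functions $H,B,\psi,Y$ vanish unless $|y|<\rho\le r$. Direct differentiation gives
\begin{equation}\label{ident}
\ip B{\nabla\psi}=\partial_yY,\qquad\int\psi B_1\,dy=-\|Q'\|_2^2 .
\end{equation}
Since $|\rho'|\le C$ and $|W'/W|\le C/(rL(r))$, we have $|B|\le CW/\rho$ and
\begin{equation}\label{cost}
\int|\nabla\psi|^2+Y^2\,dy\le C\Big(\frac1{\rho W^2}+\frac\rho{r^2L(r)^2}\Big)=\frac{2C}{rL(r)^{2+2\mu}}.
\end{equation}
The right side is integrable in $x$, by \eqref{cantor} and summation over the sets $\{2^{-j-1}<r\le2^{-j}\}$. Splitting at $r=s$, we obtain in the same way
\[
m_B(t)\le CsL(s)^{2+3\mu}+Ct\,s^{-1}L(s)^{1+4\mu}.
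\]
The choice $s=(t/|\log t|)^{1/2}$ gives $m_B=O(\omega_\gamma)$.

\emph{Step 3: the approximations.} Let $\eps=1/n$ be small. Define $B_n^0$ by replacing $H$ with $(1-\chi(r/\eps))H$. Define $B_n^1,\psi_n,Y_n$ by replacing $r$ with $\max(r,\eps)$ throughout Step 2. Both stream functions are Lipschitz, so the $B_n^i$ are bounded and divergence-free. They equal $B$ where $r>2\eps$. By \eqref{cantor}, for $1\le p<2$ the integrals of $|B|^p$ and $|B_n^i|^p$ over $\{r\le2\eps\}$ are at most $C\eps^{2-p}L(\eps)^C$. Hence $B_n^i\to B$ in $L^p$.

The function $\psi_n$ is Lipschitz and equals $\psi$ where $r>\eps$. By \eqref{cantor} and \eqref{cost}, its Dirichlet integral over $\{r\le\eps\}$ is at most $CL(\eps)^{-1-\mu}$. Thus $\psi_n\to\psi$ in $H^{1,2}(U)$. Moreover, $\ip{B_n^1}{\nabla\psi_n}=\partial_yY_n$, and $Y_n=1_{\{r>\eps\}}Y\to Y$ in $L^2(U)$.

Let $\zeta=\zeta_1(x)\zeta_2(y)\in C_0^\infty(U)$, with $\zeta_1=1$ near $[0,1]$ and $\zeta_2=1$ on $[-1,1]$. Put $v_n^0=v^0=\zeta\phi$, $v_n^1=\zeta\psi_n$ and $v^1=\zeta\psi$. For large $n$,
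\begin{align*}
\ip{B_n^0}{\nabla v_n^0}&=\phi\,\zeta_1'B_1=:\D^0,\\
\ip{B_n^1}{\nabla v_n^1}&=\zeta\,\partial_yY_n+\psi\,\zeta_1'B_1\to\zeta\,\partial_yY+\psi\,\zeta_1'B_1=:\D^1\quad\text{in }H^{-1}.
\end{align*}
Where $Y\ne0$ we have $\partial_y(\zeta^2\phi)=0$. Since $\Phi=0$ for $x\le0$ and $\Phi=1$ for $x\ge1$, \eqref{ident} gives
\[
\D^0(v^1)+\D^1(v^0)=\int\Phi\,(\zeta_1^2)'\Big(\int\psi B_1\,dy\Big)dx=\|Q'\|_2^2\ne0 .\qedhere
\]
\end{proof}

\section{Proofs of the main results}\label{s6}

\noindent{\bf Proof of Theorem \ref{main}.}
Let $u,v$ be entropy solutions, and put $w=(u+v)/2$ and $z=(u-v)/2$. Let $w_j,Z_j$ be given by Proposition \ref{lusin} for $w$. Add the inequalities \eqref{ent} for $u$ and $v$, with $\varphi=w_j$ and $\beta=T_1$. Outside $Z_j$ we have $T_1(u-w_j)+T_1(v-w_j)=0$. Therefore
\[
\E\big(u,T_1(u-w_j)\big)+\E\big(v,T_1(v-w_j)\big)\le2\int_{Z_j}|B||\nabla w_j|\,dx\to0 .
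\]
The two test functions tend to $T_1(z)$ and $-T_1(z)$, in $\Ho$ and boundedly in measure. Hence
\[
\int_U\ip{A\nabla z}{\nabla T_1(z)}+(c+\alpha)zT_1(z)\,dx\le0,
\]
and $z=0$. Now (i) and (ii) follow from Proposition \ref{est} and Theorem \ref{exist}. Parts (iii) and (iv) follow from Theorems \ref{toent} and \ref{froment}. \qed

\medskip\noindent{\bf Proof of Corollary \ref{stab}.}
By Lemma \ref{closed} and uniqueness, $u_n\rightharpoonup u$. Let $v_j,Z_j$ be given by Proposition \ref{lusin} for $u$, and let $h>0$. Use \eqref{limsup} with $\varphi=T_h(v_j)$ and $k=2h$. Outside $Z_j$ we have $T_{2h}(u-\varphi)\nabla\varphi=0$ a.e. So, as $j\to\infty$, the right side of \eqref{limsup} tends to
\[
-\E(T_h(u),\zeta_h)\le\int_Uf\zeta_h+\ip F{\nabla\zeta_h}\,dx=:\eps_h,\qquad\zeta_h:=T_{2h}(G_h(u)).
\]
On $\{|u_n|\le h\}$ we have $T_{2h}(u_n-\varphi)=u_n-\varphi$. It follows that
\[
\limsup_{n\to\infty}\lambda\int_{\{|u_n|\le h\}}|\nabla(u_n-T_h(u))|^2dx\le\eps_h .
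\]
As $h\to\infty$, we have $\eps_h\to0$ and $T_h(u)\to u$ in $\Ho$. Also $|\{|u_n|>h\}|\le Ch^{-2}$. By \eqref{tail} and \eqref{conv}, the integrals of $|\nabla u_n|^2+|\nabla u|^2$ over $\{|u_n|>h\}$ therefore tend to $0$ as $h\to\infty$, uniformly in $n$. Hence $\nabla u_n\to\nabla u$ in $L^2$. \qed

\medskip\noindent{\bf Proof of Theorem \ref{sharp}.}
Part (ii) follows from Proposition \ref{tree}(ii) and Lemma \ref{two}.

For (i), take $U,B,v$ from Proposition \ref{tree}(i). Exhaust $U$ by boxes $U_n$ with $\overline{U_n}\subset U$. Since $B$ is bounded on $U_n$, there is $w_n\in H^{1,2}_0(U_n)$ such that $u_n:=v-w_n$ solves the homogeneous equation in $U_n$. The weak maximum principle gives $0\le u_n\le1$. Testing with $w_n$ gives
\[
(w_n,w_n)_\alpha=(v,w_n)_\alpha+\int_Uw_n\ip B{\nabla v}\,dx .
\]
So a subsequence converges weakly to some $w\in\Ho$, and
\[
(w,w)_\alpha\le(v,w)_\alpha+\int_Uw\ip B{\nabla v}\,dx .
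\]
This excludes $w=v$, because $\int_Uv\ip B{\nabla v}\,dx<0$. Hence $u:=v-w\in\Ho$ is a nonzero weak solution with $0\le u\le1$. It is smooth by interior regularity and positive by the strong maximum principle. \qed

\medskip\noindent{\bf Proof of Theorem \ref{plane}.}
Part (ii) follows from Proposition \ref{chain} and Lemma \ref{two}.

For (i), note that $wB$ is integrable for every $w\in\Ho$, since $d=2$ and $B\in L^p$ for all $p<2$. The gain over Theorem \ref{main} comes from the following claim, whose proof discards the values that the truncation takes deep inside $E_t$.

\smallskip\noindent{\bf Claim.} {\it Let $w\in\Ho$ and $h>0$. There are $\varphi_j\in\Lip$ with $|\varphi_j|\le h$ and $\varphi_j\rightharpoonup T_h(w)$ in $\Ho$ such that
\[
\liminf_{j\to\infty}\int_U(w-\varphi_j)\ip B{\nabla\varphi_j}\,dx\ge0 .
\]
If $\dv B=0$, these integrals tend to $0$.}

\smallskip
We use Lemma \ref{trunc} with the regular majorant $C\omega_{3/2}$. We may assume $\kappa>0$; otherwise $w=w_t$ for large $t$, and the argument below works with $I=[-1/j,1/j]$. By Lemma \ref{osglem} there are $t_j\to\infty$ with $t_j\,\omega_{1/2}(\kappa(t_j))\le1/j$. Write $t=t_j$, $\kappa=\kappa(t_j)$ and $r=jt\kappa$.

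Take a maximal $r$-separated subset of $\{\rho_t>r\}$. The discs of radius $r/2$ about its points are disjoint and lie in $E_t$, so it has at most $C\kappa/r^2$ points. The discs of radius $r$ about these points cover $\{\rho_t>r\}$. Since $w_t$ is $Ct$-Lipschitz, $w_t(\{\rho_t>r\})$ is covered by finitely many closed intervals of total length at most $Ct\kappa/r=C/j$. Let $I$ be their union with $[-1/j,1/j]$, and put
\[
P(s):=\int_0^s1_{[-h,h]\setminus I}(\tau)\,d\tau,\qquad\varphi_j:=P(w_t)\in\Lip .
\]
Then $|P-T_h|\le C/j$ and $|\nabla\varphi_j|\le|\nabla w_t|$, so $\varphi_j\rightharpoonup T_h(w)$. Also $\nabla\varphi_j=0$ a.e.\ on $\{\rho_t>r\}$. By \eqref{hed} and \eqref{maj},
\[
\int_U|w-w_t||B||\nabla\varphi_j|\,dx\le Crt^2\omega_{3/2}(\kappa)=Cj\big(t\,\omega_{1/2}(\kappa)\big)^3\le Cj^{-2}.
\]
The function $\Xi(s):=\int_0^s(\tau-P(\tau))P'(\tau)\,d\tau$ is nonnegative and vanishes near $0$. Hence
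\[
\int_U(w_t-\varphi_j)\ip B{\nabla\varphi_j}\,dx=\int_U\ip B{\nabla\Xi(w_t)}\,dx\ge0,
\]
with equality if $\dv B=0$. This proves the claim.

\smallskip
Let $u,v$ be entropy solutions and $w=(u+v)/2$. By Proposition \ref{est}, $cu^2$ and $cv^2$ are integrable. Take $\beta=T_k$ in \eqref{ent}, let $k\to\infty$, and add the two inequalities:
\[
\E(u,u-\varphi_j)+\E(v,v-\varphi_j)+2\int_U(w-\varphi_j)\ip B{\nabla\varphi_j}\,dx\le0 .
\]
Let $j\to\infty$ and then $h\to\infty$. We obtain $\E(u,u-v)-\E(v,u-v)\le0$, so $u=v$. Proposition \ref{est} and Theorem \ref{exist} now give the conclusions of Theorem \ref{main}(i), (ii).

Finally let $\dv B=0$ and $c\in L^{2_*}(U)$. In the proof of Theorem \ref{exist} we then have $B_n\to B$ in $L^{3/2}$, $c_n\to c$ in $L^{2_*}$, and $u_n\rightharpoonup u$ in $L^s$ for every $s<\infty$. So $u$ satisfies \eqref{distr}. If $w$ is the difference of two distributional solutions, then
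\[
\int_U\ip{A\nabla w}{\nabla\varphi_j}+(c+\alpha)w\varphi_j\,dx=\int_U(w-\varphi_j)\ip B{\nabla\varphi_j}\,dx\to0 .
\]
Hence $\nabla T_h(w)=0$, and $w=0$. \qed

\end{document}
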